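\documentclass{amsart}
\usepackage{amssymb, amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem*{notation}{Notation}
\newtheorem*{ques}{Question}

\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\st}{st}

\begin{document}

\begin{abstract}
We prove that every two-generator subgroup of a right-angled Artin group is a retract of a subgroup of finite index. This strengthens Carr's theorem that such subgroups are quasi-isometrically embedded, and it implies that they are separable. We then treat all graph products of torsion-free groups. Their two-generator subgroups are all virtual retracts, or all quasi-isometrically embedded, exactly when this is so in the subgroups spanned by cliques. Examples show that one can allow neither a third generator nor torsion.
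\end{abstract}
\title[Two-generator subgroups of RAAGs are virtual retracts]{Two-generator subgroups of right-angled Artin groups are virtual retracts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

\begin{defn}
Let $\Gamma$ be a finite simplicial graph with vertex set $V$. The \emph{right-angled Artin group} (RAAG) $A_\Gamma$ has one generator for each vertex, and one relation $xy=yx$ for each pair of adjacent vertices $x,y$.
\end{defn}

A finitely generated subgroup is \emph{undistorted} if its inclusion is a quasi-isometric embedding for the word metrics. It is \emph{separable} if it is an intersection of finite index subgroups. Both properties can fail in a RAAG, even for subgroups with three generators. In fact $A_\Gamma$ has a finitely generated subgroup that is not separable as soon as $\Gamma$ contains an induced square or an induced path on four vertices \cite{MR08}.

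For two generators, the algebraic structure was determined by Baudisch and the metric structure by Carr.

\begin{thm}[\cite{Bau81}, \cite{Car14}]
\label{old}
Two non-commuting elements of $A_\Gamma$ generate a free group of rank two, and this subgroup is undistorted.
\end{thm}

Antol\'in and Minasyan extended the algebraic half. They showed that every non-abelian subgroup of a RAAG maps onto the free group $F_2$, and they described the two-generator subgroups of graph products of torsion-free groups \cite[Corollaries 1.5 and 1.6]{AM15}. Tran showed that the metric half is false for free subgroups of rank three \cite{Tra17}. We keep the rank equal to two and strengthen the conclusion.

\begin{defn}
A subgroup $H$ of $G$ is a \emph{virtual retract} if there is a finite index subgroup $K$ of $G$ containing $H$ and a homomorphism $K\to H$ that is the identity on $H$.
\end{defn}

A virtual retract of a RAAG is both undistorted and separable, whereas an undistorted subgroup need not be a virtual retract (see Section \ref{three}). M.~Hall's theorem says that finitely generated subgroups of free groups are virtual retracts \cite{Hal49}. In RAAGs this is known for convex-cocompact subgroups, by Haglund \cite{Hag08}, and for abelian subgroups, by Minasyan \cite[Proposition 1.5 and Corollary 1.6]{Min21}. A two-generator subgroup need not be of either kind. An example is $\langle ab,c\rangle$ in $\langle a,b,c\mid ab=ba\rangle$. Here is our main theorem.

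\begin{thm}
\label{main}
Every two-generator subgroup of $A_\Gamma$ is a virtual retract.
\end{thm}

To our knowledge even the separability of these subgroups is new. We deduce Theorem \ref{main} from a statement with no restriction on the number of generators. It says that, for a finitely generated subgroup, the epimorphism of Antol\'in and Minasyan can be chosen to extend over a finite index subgroup of the RAAG.

\begin{thm}
\label{extend}
Let $H$ be a finitely generated non-abelian subgroup of $A_\Gamma$. There is a finite index subgroup $K$ of $A_\Gamma$ containing $H$ and a homomorphism $\theta:K\to F_2$ with $\theta(H)=F_2$.
\end{thm}

We do not use Theorem \ref{old}, so we obtain a new proof of it. The conclusion also passes to a larger class of groups, which includes all subgroups of RAAGs and all residually free groups.

\begin{corollary}
\label{residual}
Suppose that each non-trivial element of $G$ survives under some homomorphism to a RAAG. Then every two-generator subgroup of $G$ is a virtual retract and is separable. If $G$ is finitely generated, these subgroups are undistorted.
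\end{corollary}

RAAGs are the graph products of infinite cyclic groups. In a general graph product, the vertex groups of a clique generate their direct product, which we call a \emph{clique subgroup}. In the absence of torsion, clique subgroups are the only obstruction to extending either Theorem \ref{main} or Carr's theorem.

\begin{thm}
\label{graphproduct}
Let $G$ be a graph product of torsion-free groups over a finite graph.
\begin{enumerate}
\item Every two-generator subgroup of $G$ is a virtual retract if and only if each clique subgroup has this property.
\item Suppose that the vertex groups are finitely generated. Every two-generator subgroup of $G$ is undistorted if and only if each clique subgroup has this property.
\end{enumerate}
\end{thm}

\begin{corollary}
\label{closed}
The class of groups in which every two-generator subgroup is a free or free abelian virtual retract is closed under finite graph products. So is the class of finitely generated groups in which every two-generator subgroup is free or free abelian and undistorted.
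\end{corollary}

The proofs begin by replacing the ambient group with a well embedded subgroup that is again a graph product, and in which $H$ projects onto every vertex group. This step refines an idea of Antol\'in and Minasyan, who work with the kernel of a vertex projection \cite{AM15}, and it resembles Magnus rewriting for one-relator groups. The additional point is to keep control of how the new group sits in the old one. After this step, a minimal counterexample to Theorem \ref{extend} becomes cyclic when one generator of the RAAG is killed. We can then write down a virtual retraction onto a free group that contains it.

The last section shows that the hypotheses are needed. In particular, a right-angled Coxeter group can have a distorted two-generator subgroup.

\section{Background}

An \emph{$n$-generator} group is a group generated by at most $n$ elements, and the trivial group counts as cyclic. We use Bass--Serre theory \cite{Ser80} and the theorems of Kurosh and Grushko \cite{LS77} in their standard forms. Since $F_2$ is Hopfian, any epimorphism from a two-generator group to $F_2$ is an isomorphism.

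\subsection{Virtual retracts and distortion}

The two parts of Theorem \ref{graphproduct} will be proved together. For this purpose, the phrase ``$H$ is \emph{good} in $G$'' can be read throughout a statement in either of two senses:
\begin{enumerate}
\item[(R)] $H$ is a virtual retract of $G$.
\item[(Q)] $H$ is finitely generated and undistorted in $G$.
\end{enumerate}
In sense (Q), the groups named in the statement are assumed to be finitely generated.

\begin{lem}
\label{basic}
Let $H$ be a subgroup of $G$.
\begin{enumerate}
\item If $H$ is good in $G'$ and $G'$ is good in $G$, then $H$ is good in $G$.
\item If $f:G\to G'$ is a homomorphism that is injective on $H$, and $f(H)$ is good in $G'$, then $H$ is good in $G$.
\item A virtual retract of a finitely generated group is finitely generated and undistorted.
\item A virtual retract of a residually finite group is separable. If all cyclic subgroups of $G$ are virtual retracts, then $G$ is residually finite.
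\end{enumerate}
\end{lem}

The assertions about virtual retracts are \cite[Lemmas 2.2, 2.3, 3.2 and Remark 3.3]{Min21}. In sense (Q), part (1) is immediate, and part (2) holds because $f$ is Lipschitz. We also note that every subgroup of a finitely generated abelian group is good, and that a finite direct product of good subgroups is good in the product of the ambient groups.

\begin{lem}
\label{cosets}
Suppose that $L$ and all cyclic subgroups of $G$ are virtual retracts of $G$. Let $Lt_1,\dots,Lt_m$ be distinct cosets. Then $L$ is a retract of a finite index subgroup $L_1$ of $G$ for which $L_1t_1,\dots,L_1t_m$ are distinct.
\end{lem}

\begin{proof}
By Lemma \ref{basic}(4), some finite index subgroup contains $L$ and none of the elements $t_it_j^{-1}$ with $i\neq j$. Intersect it with a finite index subgroup that retracts onto $L$.
\end{proof}

\begin{defn}
A subgroup $H$ has an \emph{extendable free quotient} in $G$ if there is a finite index subgroup $K$ of $G$ containing $H$ and a homomorphism $\theta:K\to F_2$ with $\theta(H)=F_2$.
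\end{defn}

\begin{lem}
\label{efq}
Let $H$ be a subgroup of $G$.
\begin{enumerate}
\item If $f:G\to G'$ is a homomorphism and $f(H)$ has an extendable free quotient in $G'$, then $H$ has one in $G$.
\item If $H$ has an extendable free quotient in a virtual retract $G'$ of $G$, then it has one in $G$.
\item If $G$ is free of finite rank and $H$ is finitely generated and non-abelian, then $H$ has an extendable free quotient.
\item A two-generator subgroup with an extendable free quotient is isomorphic to $F_2$ and is a virtual retract.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), use the subgroup $f^{-1}(K)$ and the map $\theta\circ f$. For (2), apply (1) to a retraction from a finite index subgroup onto $G'$. In (3), $H$ is a virtual retract by Hall's theorem, and it maps onto $F_2$ because it is free of rank at least two. In (4), $\theta|_H$ is an isomorphism, and $(\theta|_H)^{-1}\circ\theta$ is a retraction.
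\end{proof}

\subsection{Graph products}

\begin{defn}
Given a group $G_x$ for each vertex $x$ of $\Gamma$, the \emph{graph product} $G$ is the quotient of the free product of the $G_x$ in which $G_x$ and $G_y$ are made to commute whenever $x$ and $y$ are adjacent. A \emph{syllable} is a non-trivial element of a vertex group.
\end{defn}

Graphs are finite, with the exception of the graph $\Gamma_T$ in Section \ref{unfolding}.

\begin{notation}
For $S\subset V$, the groups $G_x$ with $x\in S$ generate a subgroup $G_S$, which is the graph product over the subgraph induced by $S$. Killing the other vertex groups defines a retraction $\rho_S:G\to G_S$. We write $\pi_x$ for $\rho_{\{x\}}$. The set of neighbors of $x$ is $\lk(x)$, and $\st(x)=\lk(x)\cup\{x\}$. In a RAAG $A$, we write $A_S$ for $G_S$, and $\sigma_x:A\to\Z$ for the exponent sum of the generator $x$.
\end{notation}

For each vertex $x$, the presentation of $G$ displays a splitting
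\begin{equation}
\label{splitting}
G=G_{V-\{x\}} *_{G_{\lk(x)}} \left(G_{\lk(x)}\times G_x\right).
\end{equation}
A RAAG is also an HNN extension of $A_{V-\{x\}}$ whose stable letter $x$ centralizes $A_{\lk(x)}$. RAAGs are torsion-free and residually finite \cite{Gre90}.

\subsection{Free products}

The next lemma is a variant of a familiar covering space argument. Compare \cite{GMS03}, which shows that free products preserve the property that all finitely generated subgroups are virtual retracts.

\begin{lem}
\label{freeproduct}
Let $G=G_1*G_2$, where every cyclic subgroup of $G_i$ is good in $G_i$. Let $H$ be a finitely generated subgroup that meets each conjugate of $G_1$ and of $G_2$ in a cyclic group. Then $H$ is good in $G$.
\end{lem}

\begin{proof}
Let $X_i$ be a presentation complex for $G_i$, using a finite generating set in sense (Q). Form $X$ by joining the vertices of $X_1$ and $X_2$ with an edge, and let $Y\to X$ be the cover corresponding to $H$, based at a vertex. Call the lifts of the new edge \emph{bridges}, and the components of the preimages of the $X_i$ \emph{pieces}. A piece is the cover of some $X_i$ corresponding to a cyclic subgroup $L\leq G_i$. Its vertices are the cosets $Lt$, and each of them meets exactly one bridge.

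The group $H$ is the free product of the groups $L$ and the fundamental group of the graph obtained by collapsing each piece to a point. Being finitely generated, $H$ is carried by a connected union $Y_0$ of finitely many pieces and finitely many bridges between them, containing the basepoint. The rest of $Y$ then consists of trees of simply connected pieces, each attached to $Y_0$ by a single bridge. Call the basepoint and the endpoints of the bridges of $Y_0$ \emph{ports}.

{\bf Sense (R):} For each piece of $Y_0$, apply Lemma \ref{cosets} to $L$ and the ports in that piece. Replace the piece by its quotient, the finite cover of $X_i$ corresponding to $L_1$. Ports remain distinct, so each vertex meets at most one bridge. At each vertex that meets none, attach a bridge leading to a new copy of the other complex $X_j$. The result is a finite cover of $X$. Its fundamental group is obtained from the free product decomposition of $H$ by enlarging each factor $L$ to $L_1$ and adding finitely many factors isomorphic to $G_1$ or $G_2$. Retracting each $L_1$ onto $L$ and killing the new factors gives a retraction onto $H$.

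{\bf Sense (Q):} Write $h\in H$ in normal form $g_1\cdots g_m$, so that $|h|=\sum|g_j|$, and lift the corresponding loop to $Y$. The lift stays in $Y_0$. Otherwise, in a piece farthest from $Y_0$, it would leave by the bridge through which it entered. That piece is simply connected, so some $g_j$ would be trivial.

Thus each $g_j$ lifts to a path between two ports $Lt$ and $Lt'$ of a piece of $Y_0$, where $t,t'$ come from a fixed finite list. The element $tg_jt'^{-1}$ is the $k$th power of a fixed generator of $L$. As $L$ is undistorted, we can take $|k|\leq c|g_j|$, with $c$ independent of $h$. It follows that $h$ is represented by a loop of length $O(|h|)$ in a fixed finite subgraph of $Y_0$. Hence the word length of $h$ in $H$ is $O(|h|)$.
\end{proof}

\section{Unfolding a graph product}
\label{unfolding}

\subsection{Unfolding at one vertex}

Let $G$ be a graph product over $\Gamma$. Fix a vertex $x$, a subgroup $L\leq G_x$, and a set $T\subset G_x$ of representatives for the cosets $Lt$, with $1\in T$. Let $\Gamma_T$ be the graph made from copies of $\Gamma$, indexed by $T$, by identifying the subgraphs induced by $\st(x)$. We assign subgroups of $G$ to its vertices as follows:
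\begin{enumerate}
\item $L$ to the vertex $x$,
\item $G_z$ to each $z\in\lk(x)$,
\item $tG_yt^{-1}$ to the $t$th copy of each $y\notin\st(x)$.
\end{enumerate}

The case $L=1$ of the following lemma is the kernel theorem of \cite{AM15}.

\begin{lem}
\label{preimage}
The group $\pi_x^{-1}(L)$ is the graph product of these subgroups over $\Gamma_T$.
\end{lem}

\begin{proof}
Put $D=\pi_x^{-1}(L)$, $B=G_{V-\{x\}}$ and $C=G_{\lk(x)}$, and let $D$ act on the Bass--Serre tree of \eqref{splitting}. The map $\pi_x$ identifies $D\backslash G$ with $L\backslash G_x$. On this set $B$ and $C$ act trivially and $C\times G_x$ acts transitively. So the star with center $C\times G_x$, edges $tC$ and leaves $tB$, for $t\in T$, maps isomorphically onto the quotient graph. The stabilizers in $D$ are $C\times L$ at the center, $tCt^{-1}=C$ on the edges, and $tBt^{-1}$ at the leaves. Thus $D$ is the amalgam of $C\times L$ and the groups $tBt^{-1}$ along $C$. Since each $t$ centralizes $C$, this amalgam has the presentation of the graph product.
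\end{proof}

Words can be transferred to the new graph product without getting longer. Suppose that $g=s_1\cdots s_n$ lies in $\pi_x^{-1}(L)$, where each $s_i$ is a syllable of $G$. Let $t_i\in T$ represent the coset $L\pi_x(s_1\cdots s_i)$. Then $t_0=t_n=1$, and so
\begin{equation}
\label{rewrite}
g=s_1'\cdots s_n', \qquad \textrm{where } s_i'=t_{i-1}s_it_i^{-1}.
\end{equation}
If $s_i\in G_x$, then $s_i'\in L$. Otherwise $t_i=t_{i-1}$. In that case $s_i'=s_i$ if $s_i\in G_z$ with $z\in\lk(x)$, and $s_i'\in t_iG_yt_i^{-1}$ if $s_i\in G_y$ with $y\notin\st(x)$.

For a finite set $T_0\subset T$ containing $1$, let $G(L,T_0)$ be the subgroup generated by the vertex groups of the finite subgraph $\Gamma_{T_0}\subset\Gamma_T$. It is their graph product.

\begin{lem}[Unfolding Lemma]
\label{unfold}
If $L$ and all cyclic subgroups of $G_x$ are good in $G_x$, then $G(L,T_0)$ is good in $G$.
\end{lem}

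\begin{proof}
{\bf Sense (R):} By Lemma \ref{cosets}, $L$ is a retract of a finite index subgroup $L_1\leq G_x$ for which $T_0$ extends to a set $T_1$ of coset representatives. The subgroup $\pi_x^{-1}(L_1)$ has finite index in $G$, and by Lemma \ref{preimage} it is a graph product over $\Gamma_{T_1}$. Kill the vertex groups outside $\Gamma_{T_0}$, retract $L_1$ onto $L$, and fix the remaining vertex groups. This respects the commutation relations, and so defines a retraction onto $G(L,T_0)$.

{\bf Sense (Q):} Generate $G$ by a union of finite generating sets of the vertex groups. Generate $G(L,T_0)$ by the corresponding conjugates of these sets for the vertices other than $x$, together with a finite generating set of $L$. Let $s_1\cdots s_n$ be a shortest word in $G$ for an element $g\in G(L,T_0)$, and rewrite it as in \eqref{rewrite}. Delete all factors that lie in vertex groups outside $\Gamma_{T_0}$. This applies a retraction onto $G(L,T_0)$, so the product is still $g$.

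Mark the index $i$ if $s_i'$ survives and belongs to a vertex outside $\st(x)$. Also mark $0$ and $n+1$, and put $t_{n+1}=1$. Then $t_i\in T_0$ for every marked $i$. Let $i<j$ be consecutive marked indices. The surviving factors between them are elements of $L$ and generators of $G_{\lk(x)}$, and the former commute with the latter. The product of the former telescopes to
$$t_i\,\pi_x(s_{i+1}\cdots s_{j-1})\,t_j^{-1}\in L.$$
Its length in $G_x$ is at most $j-i+2\max_{t\in T_0}|t|$. Since $L$ is undistorted, its length in $L$ is at most $c(j-i)$, with $c$ independent of $g$. Summing over the consecutive marked pairs, we see that $g$ has length at most $(c+1)(n+1)$ in $G(L,T_0)$.
\end{proof}

\subsection{Subdirect subgroups}

\begin{defn}
A subgroup $H$ of a graph product is \emph{subdirect} if $\pi_x(H)=G_x\neq1$ for every vertex $x$.
\end{defn}

\begin{prop}
\label{subdirect}
Let $G$ be a graph product over $\Gamma$, let $n\geq1$, and suppose that every $n$-generator subgroup of each $G_x$ is good in $G_x$. Let $H=\langle h_1,\dots,h_n\rangle$, where the $h_i$ are given by words with $\ell$ syllables in total. Then $H$ lies in a good subgroup $G'$ of $G$ that is a graph product over a finite graph $\Gamma'$, in such a way that:
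\begin{enumerate}
\item There is a map $p:\Gamma'\to\Gamma$, sending vertices to vertices and edges to edges, such that each $G'_x$ is conjugate into $G_{p(x)}$.
\item The $h_i$ are given by words with at most $\ell$ syllables of $G'$ in total.
\item $H$ is subdirect in $G'$.
\end{enumerate}
\end{prop}

\begin{proof}
A \emph{candidate} consists of a good subgroup $G'\supset H$, a graph product decomposition of $G'$ satisfying (1), and words as in (2) that use every vertex of $\Gamma'$. Discarding unused vertices replaces a graph product by a retract, so candidates exist. To a candidate we associate the triple
$$\big(\ell',\ -\#V',\ \#\{x\in V' \mid \pi_x(H)\neq G'_x\}\big),$$
where $\ell'$ is the total number of syllables and $V'$ is the vertex set. Since $\#V'\leq\ell'\leq\ell$, there is a candidate whose triple is lexicographically least. Its vertex groups are non-trivial, because each contains a syllable. We show that the last entry of its triple is zero.

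Suppose that $L=\pi_x(H)$ is a proper subgroup of $G'_x$. By (1) and Lemma \ref{basic}(2), all $n$-generator subgroups of $G'_x$ are good in $G'_x$. These include $L$ and the cyclic subgroups. Rewrite the words for the $h_i$ by \eqref{rewrite}, and let $T_0$ be the finite set of representatives that appear. Then $H\leq G'(L,T_0)$, and this group is good in $G$ by Lemmas \ref{unfold} and \ref{basic}(1). Discard any trivial factors from the rewritten words, and then discard unused vertices. We obtain a new candidate, whose map to $\Gamma$ is the folding map $\Gamma'_{T_0}\to\Gamma'$ followed by $p$.

By minimality of the first entry, no factor was trivial. So each vertex of $\Gamma'$ has at least one preimage in the new graph. By minimality of the second entry, it has exactly one. For $y\neq x$, this means that all syllables from $G'_y$ were conjugated by the same element $t$. The new vertex group is $tG'_yt^{-1}$, and the projection of $H$ to it is $t\pi_y(H)t^{-1}$. Hence $H$ surjects onto the new vertex group exactly when it surjected onto the old one.

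At $x$ the new vertex group is $L$. The rewritten $x$-syllables of $h_i$ multiply to $\pi_x(h_i)$, so $H$ now surjects onto it. The third entry has therefore decreased, which is a contradiction.
\end{proof}

If $G$ is a RAAG, the hypothesis holds for every $n$. The group $G'$ is then again a RAAG, since its vertex groups are non-trivial subgroups of infinite cyclic groups.

\section{Two-generator subgroups}

\subsection{Exponent sums}

Until Section \ref{gpsection}, $A$ is a RAAG with vertex set $V$, and ``good'' has sense (R). A subgroup $H$ is subdirect exactly when $\sigma_x(H)=\Z$ for all $x$. Let $\Lambda$ be the complement of $\Gamma$, in which two distinct vertices are joined when they do not commute.

\begin{lem}
\label{signs}
Let $H\leq A$ be subdirect, and suppose that $\rho_{\{x,y\}}(H)$ is cyclic for every edge $\{x,y\}$ of $\Lambda$. If $x$ and $y$ lie in the same component of $\Lambda$, then $\sigma_x|_H=\pm\sigma_y|_H$.
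\end{lem}

\begin{proof}
It is enough to consider an edge $\{x,y\}$ of $\Lambda$. Both maps are epimorphisms onto $\Z$ that factor through the cyclic group $\rho_{\{x,y\}}(H)$, so they agree up to sign.
\end{proof}

\begin{lem}
\label{abelian}
Let $M\leq A$ be abelian and subdirect. If $w\in M$ and $\sigma_y(w)=0$ for every $y\in V$, then $w=1$.
\end{lem}

\begin{proof}
Fix $y$, and let $A$ act on the Bass--Serre tree of the HNN extension with stable letter $y$. The vertex stabilizers are the conjugates of $A_{V-\{y\}}$, and $\sigma_y$ vanishes on them. So an element $b\in M$ with $\sigma_y(b)=1$ translates along an axis, by some amount $k\neq0$. As $w$ commutes with $b$, it preserves this axis and acts on it as a translation, by some signed amount $j$. Then $w^kb^{-j}$ fixes the axis, which gives $0=\sigma_y(w^kb^{-j})=-j$. Thus $w$ fixes a vertex, and $w=gag^{-1}$ for some $a\in A_{V-\{y\}}$.

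Let $\kappa_y$ be the endomorphism of $A$ that kills $y$ and fixes the other generators. Then $\kappa_y(w)=\kappa_y(g)a\kappa_y(g)^{-1}$ is conjugate to $w$. This holds for every $y$, and endomorphisms preserve conjugacy. Writing $V=\{y_1,\dots,y_r\}$, we find by induction that $w$ is conjugate to $\kappa_{y_1}\cdots\kappa_{y_r}(w)=1$.
\end{proof}

\subsection{The existence of free retracts}

\begin{prop}
\label{freeretract}
Let $x$ and $y$ be distinct non-adjacent vertices. Put $B=A_{V-\{x\}}$, let $\rho:A\to B$ be the retraction that kills $x$, and let $b\in B$ satisfy $\sigma_y(b)=1$. If $H\leq A$ is finitely generated and $\rho(H)\leq\langle b\rangle$, then $H$ lies in a free group of finite rank that is a virtual retract of $A$.
\end{prop}

\begin{proof}
Put $C=A_{\lk(x)}$ and $\sigma=\sigma_y$. Since $y\notin\lk(x)$, we have $\sigma(C)=0$. For $g\in B$, the element $x_g=gxg^{-1}$ depends only on the coset $gC$. The group $A$ is obtained from $B$ by adjoining a generator $x$ that centralizes $C$. Comparing presentations shows that $A=N\rtimes B$, where $N=\ker\rho$ is free on the elements $x_g$, one for each coset $gC$, and $\beta x_g\beta^{-1}=x_{\beta g}$ for $\beta\in B$.

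Each generator of $H$ is the product of a power of $b$ and a word in the $x_g$. Moreover $x_g=b^kx_{b^{-k}g}b^{-k}$, and we may take $k=\sigma(g)$. Therefore
$$H\leq J=\langle b,x_{g_1},\dots,x_{g_m}\rangle$$
for some $g_1,\dots,g_m\in B$ such that $\sigma(g_i)=0$ and the cosets $g_iC$ are distinct.

The subgroup $C$ is a retract of the residually finite group $B$, so it is separable. Hence there is a homomorphism $q$ from $B$ to a finite group for which the cosets $q(g_i)q(C)$ are distinct. Define
$$B_0=\left\{\beta\in B \mid q(\beta)=q(b)^{\sigma(\beta)}\right\}.$$
This is the set on which two homomorphisms to a finite group agree, so it is a finite index subgroup of $B$. It contains $b$.

We claim that the double cosets $B_0g_iC$ are distinct. Suppose that $g_j=\beta g_ic$ with $\beta\in B_0$ and $c\in C$. Applying $\sigma$ gives $\sigma(\beta)=0$, and so $q(\beta)=1$. Then $q(g_j)\in q(g_i)q(C)$, which forces $i=j$.

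The subgroup $K=N\rtimes B_0$ has finite index in $A$ and contains $J$. Let $F$ be the free group on $f_0,f_1,\dots,f_m$. For $\beta\in B_0$ and $g\in B$, set
\begin{align*}
\theta(\beta)&=f_0^{\sigma(\beta)}, &
\theta(x_g)&=\begin{cases} f_0^{\sigma(g)}f_if_0^{-\sigma(g)} & \textrm{if } g\in B_0g_iC,\\ 1 & \textrm{if } g\notin\bigcup_i B_0g_iC.\end{cases}
\end{align*}
The second formula is unambiguous by the claim, and it depends only on $gC$ because $\sigma(C)=0$. So it defines a homomorphism on the free group $N$. We have $\theta(x_{\beta g})=\theta(\beta)\theta(x_g)\theta(\beta)^{-1}$, so the two formulas together define a homomorphism $\theta:K\to F$.

Let $\iota:F\to J$ be the epimorphism with $\iota(f_0)=b$ and $\iota(f_i)=x_{g_i}$. Then $\theta\circ\iota$ is the identity of $F$. Thus $\iota$ is an isomorphism, and $\iota\circ\theta$ is a retraction of $K$ onto $J$.
\end{proof}

\subsection{The main theorem}

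\begin{proof}[Proof of Theorem \ref{extend}]
Suppose that some finitely generated non-abelian subgroup $H$ of some RAAG $A$ has no extendable free quotient. Choose $A$, $H$ and words for a generating set of $H$ so that the total number of syllables is as small as possible. By Lemma \ref{efq}(2), $H$ has no extendable free quotient in the RAAG $G'$ supplied by Proposition \ref{subdirect}. Passing to $G'$ does not increase the number of syllables, so we may assume that $H$ is subdirect. In particular every vertex occurs in our words.

Let $S$ be a proper subset of $V$. Then $\rho_S(H)$ is generated by words with fewer syllables, and by Lemma \ref{efq}(1) it has no extendable free quotient in $A_S$. By minimality,
\begin{equation}
\label{proper}
\rho_S(H) \textrm{ is abelian for every proper subset } S\subset V.
\end{equation}

It follows that $\Lambda$ is connected. Otherwise $A=A_S\times A_{V-S}$ for some non-empty proper subset $S$, and $H$ would be abelian. If $\#V\leq2$, then $A$ is free, which Lemma \ref{efq}(3) excludes. So $\#V\geq3$, and \eqref{proper} applies to each edge $\{x,y\}$ of $\Lambda$. The group $\rho_{\{x,y\}}(H)$ is an abelian subgroup of a free group, hence cyclic. By Lemma \ref{signs}, all the maps $\sigma_z|_H$ agree up to sign.

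Now fix an edge $\{x,y\}$ of $\Lambda$, and put $\rho=\rho_{V-\{x\}}$ and $M=\rho(H)$. By \eqref{proper}, $M$ is abelian. For $z\neq x$ we have $\sigma_z\circ\rho=\sigma_z$. So $M$ is subdirect in $A_{V-\{x\}}$, and an element of $M$ that is killed by $\sigma_y$ is killed by every $\sigma_z$. Such an element is trivial by Lemma \ref{abelian}. Therefore $\sigma_y:M\to\Z$ is an isomorphism, and $M=\langle b\rangle$ with $\sigma_y(b)=1$.

Proposition \ref{freeretract} now places $H$ in a free group $J$ of finite rank that is a virtual retract of $A$. By parts (3) and (2) of Lemma \ref{efq}, $H$ has an extendable free quotient in $J$, and so in $A$. This contradiction proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For a non-abelian subgroup, combine Theorem \ref{extend} with Lemma \ref{efq}(4). The abelian case is Minasyan's, and it also follows from our lemmas. By Proposition \ref{subdirect} and Lemma \ref{basic}(1), we may assume that the subgroup is subdirect. Lemma \ref{abelian} then says that it injects into the abelianization $\Z^V$, and Lemma \ref{basic}(2) applies.
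\end{proof}

\begin{proof}[Proof of Corollary \ref{residual}]
Let $H=\langle u,v\rangle\leq G$. If $[u,v]\neq1$, choose a homomorphism to a RAAG under which $[u,v]$ survives. Theorem \ref{extend} and parts (1) and (4) of Lemma \ref{efq} show that $H$ is a virtual retract.

Otherwise $H$ is free abelian, as $G$ is torsion-free, and we may assume that $H\neq1$. Choose a homomorphism to a RAAG that is non-trivial on $H$. Its kernel meets $H$ in a cyclic group, on which a second such homomorphism is injective. A direct product of two RAAGs is a RAAG, so we can apply Theorem \ref{main} and Lemma \ref{basic}(2) to the product map. The remaining assertions follow from parts (3) and (4) of Lemma \ref{basic}.
\end{proof}

\subsection{Torsion-free vertex groups}
\label{gpsection}

We again allow both senses of ``good.''

\begin{proof}[Proof of Theorem \ref{graphproduct}]
The conditions are necessary by Lemma \ref{basic}(2), applied to the inclusion of a clique subgroup. Conversely, suppose that the two-generator subgroups of each clique subgroup are good in it, and let $H$ be a two-generator subgroup of $G$.

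Vertex groups are clique subgroups, so Proposition \ref{subdirect} applies with $n=2$. The map $p$ sends each clique of $\Gamma'$ injectively to a clique of $\Gamma$. Hence each clique subgroup of $G'$ embeds in one of $G$, and $G'$ inherits our hypotheses by Lemma \ref{basic}(2). We may therefore assume that $H$ is subdirect in $G$.

For distinct non-adjacent vertices $x,y$, let $H_{xy}=\rho_{\{x,y\}}(H)\leq G_x*G_y$. This group surjects onto both factors, so it is not conjugate into either. By Grushko's theorem, the ranks of the factors in its Kurosh decomposition add up to at most two. It follows that $H_{xy}$ meets every conjugate of $G_x$ and of $G_y$ in a cyclic group. As there is no torsion, $H_{xy}$ is free of rank one or two.

{\bf Case 1:} Some $H_{xy}$ has rank two. Then $\rho_{\{x,y\}}$ is injective on $H$. Its image is good by Lemma \ref{freeproduct}, so $H$ is good by Lemma \ref{basic}(2).

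{\bf Case 2:} Every $H_{xy}$ is cyclic. Let $W$ be the set of vertices that are adjacent to all other vertices, and let $U=V-W$. Then $G=G_U\times G_W$. For $x\in U$, the non-trivial torsion-free group $G_x$ is a quotient of some $H_{xy}$, so it is infinite cyclic. Thus $G_U$ is a RAAG, and $M=\rho_U(H)$ is subdirect in it.

If $M$ is not abelian, then by Theorem \ref{extend} and Lemma \ref{efq}(4) it is isomorphic to $F_2$ and is a virtual retract of $G_U$. So $\rho_U$ is injective on $H$ and its image is good in either sense. Hence $H$ is good.

If $M$ is abelian, choose one vertex from each component of the complement of the subgraph induced by $U$. These vertices form a clique $S$. An element of $M$ that is killed by $\rho_S$ has all exponent sums zero by Lemma \ref{signs}, and so is trivial by Lemma \ref{abelian}. Thus $\rho_{S\cup W}$ is injective on $H$. Since $S\cup W$ is a clique, the image is good by hypothesis, and again $H$ is good.
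\end{proof}

In each case $H$ was either isomorphic to $F_2$ or embedded in a clique subgroup, in agreement with \cite[Corollary 1.5]{AM15}.

\begin{proof}[Proof of Corollary \ref{closed}]
Groups in either class are torsion-free. By Theorem \ref{graphproduct} and the observation just made, it is enough to consider a two-generator subgroup $H$ of a finite direct product $\prod G_x$ of groups in the class. If some $\pi_x(H)$ is non-abelian, then it is a good copy of $F_2$, and $\pi_x$ is injective on $H$. So $H$ is free and good. Otherwise $H$ lies in the good subgroup $\prod\pi_x(H)$, which is free abelian of finite rank. So $H$ is free abelian and good.
\end{proof}

\section{Counterexamples in other settings}

\subsection{Three generators}
\label{three}

Each consequence of Theorem \ref{main} fails for three generators, by known examples. If $\Gamma$ is a path on four vertices, then the kernel of the map $A_\Gamma\to\Z$ that sends every generator to $1$ is free of rank three and quadratically distorted \cite{Tra17}.

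Other failures come from Mihailova's construction \cite{Mih58}. For $r\in F_2=\langle a,b\rangle$, the subgroup
$$H_r=\langle (a,a),(b,b),(1,r)\rangle\leq F_2\times F_2$$
consists of the pairs whose coordinates agree in $Q_r=\langle a,b\mid r\rangle$. For $r=ab^2a^{-1}b^{-3}$, the group $Q_r$ is not residually finite \cite{BS62}. Choose a word $w$ that is non-trivial in $Q_r$ and trivial in all of its finite quotients. Then $(1,w)$ is not in $H_r$, but it lies in $H_r(N\times N)$ for every finite index normal subgroup $N$ of $F_2$. So $H_r$ is not separable.

The choice $r=b$ shows that being a virtual retract of a RAAG is strictly stronger than being undistorted. An element $(g,g')$ of $H_b$ equals $(g,g)(1,w)$, where $w=g^{-1}g'$ has exponent sum zero in $a$. Substituting $(a,a)$ for $a$ and $(1,b)$ for $b$ in $w$ produces $(1,w)$. Hence $(g,g')$ has length at most $2|g|+|g'|$ in $H_b$, and $H_b$ is undistorted. On the other hand, $H_b$ is normal, has infinite index, and has trivial centralizer. The kernel of a retraction $K\to H_b$ is normal in $K$ and meets $H_b$ trivially, so it centralizes $H_b$. This forces $K=H_b$, and so $H_b$ is not a virtual retract.

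\subsection{Vertex groups with torsion}

Antol\'in and Minasyan showed that torsion destroys the algebraic description of two-generator subgroups \cite{AM15}. Elements of order two are enough to make both parts of Theorem \ref{graphproduct} fail as well. The proof uses the standard link between the distortion of a fiber product and the Dehn function of the quotient (compare \cite{OS01}).

\begin{prop}
The group $(\Z/2*\Z)\times(\Z/2*\Z)$ has a distorted two-generator subgroup. So does the right-angled Coxeter group on the complete bipartite graph $K_{3,3}$.
\end{prop}

The clique subgroups of these graph products are finitely generated and abelian, so all of their subgroups are good in both senses.

\begin{proof}
Let $F$ be free on $u,v$. Let $N_1$ and $N_2$ be the normal closures of $u^2$ and $(uv^2)^2$, and put $G_i=F/N_i$. Since $\{uv^2,v\}$ is a basis of $F$, both groups are isomorphic to $\Z/2*\Z$. Let $H$ be the diagonal image of $F$ in $G_1\times G_2$, and let
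$$Q=F/N_1N_2=\langle v\rangle *_{v^2=s}\langle u,s\mid u^2,(us)^2\rangle.$$
The infinite cyclic subgroup $\langle v^2\rangle$ is normal in $Q$, and the quotient is infinite dihedral. So $Q$ contains $\Z^2$ and is not hyperbolic.

Suppose that $H$ is undistorted, and let $w\in N_1N_2$. Write $w=n_1n_2$ with $n_i\in N_i$. The image of $n_1$ in $H$ is $(1,wN_2)$, which has length $O(|w|)$ in $G_1\times G_2$. It is therefore also the image of a word $w'\in F$ of length $O(|w|)$. We have $w'\in N_1$ and $w'^{-1}w\in N_2$. The groups $G_i$ are hyperbolic, so $w'$ is a product of $O(|w|)$ conjugates of $u^{\pm2}$, and $w'^{-1}w$ is a product of $O(|w|)$ conjugates of $(uv^2)^{\pm2}$. Thus $Q$ satisfies a linear isoperimetric inequality and is hyperbolic \cite[III.$\Gamma$.2]{BH99}, a contradiction.

Finally, $\Z/2*\Z$ embeds in $\Z/2*\Z/2*\Z/2$, so $G_1\times G_2$ embeds in the Coxeter group. There $H$ is still distorted, by Lemma \ref{basic}(2).
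\end{proof}

\subsection{The size of the index}

The index in Theorem \ref{main} cannot be bounded independently of the subgroup. The subgroup $\langle a^n,b^n\rangle$ of $\Z^2=\langle a,b\rangle$ is a retract of no larger subgroup, so it requires index $n^2$. If a subgroup $K$ of the free group on $a,b$ retracts onto $\langle a^n,b\rangle$, then $a^n$ is not a proper power in $K$, so $K$ has index at least $n$.

We have not obtained matching upper bounds. Each use of the Unfolding Lemma can multiply the index, and the proof as written gives no polynomial estimate.

\begin{ques}
If $u,v\in A_\Gamma$ do not commute, is $\langle u,v\rangle$ a retract of a subgroup of index $O(|u|+|v|)$?
\end{ques}

\end{document}
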